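# A Six-Face Rule for the Surface Energies of fcc Metals with Coordination-Dependent Bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature surface energy of an fcc crystal in which the energy of an atom is a nonlinear function of its coordination number. The solution covers every orientation and is minimized over all arrangements of atoms on the lattice. If the successive bond-breaking energies differ by at most a factor of two, the surface energy is exactly the convex envelope of six faces: (111), (100), (110), (311), (210) and (531). The factor two is sharp, and none of the six faces can be omitted. If bonds strengthen monotonically as neighbors are removed, two faces suffice, however large the strengthening. We obtain optimal error bounds for the broken-bond rule and show that it can hold exactly in all orientations while overestimating the vacancy energy by more than a factor of two.

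---

The dependence of the surface energy on orientation controls the equilibrium shape of a crystal and the stability of its stepped surfaces. It is difficult to measure, and a total-energy calculation yields it for one orientation and one assumed structure at a time. A crystal can choose among infinitely many orientations. For each of them it can also form facets, missing rows or ordered arrays of adatoms and vacancies. It is therefore important to know when a few calculated energies determine all the others.

Galanakis and collaborators [1] found from *ab initio* calculations that seven surfaces of Cu, Ag and Au have energies proportional, within about 4%, to the number of broken first-neighbor bonds. They concluded that breaking a bond hardly changes the remaining ones, although they noted that the rule fails for the vacancy and cohesive energies. The rule was then tested on other fcc metals [2]. Effective pair interactions of longer range provide interpolation formulas for ideal surfaces [3,4]. Bond strengthening is described instead by site energies that are nonlinear in the coordination, either a square root [5] or a function fitted to density-functional results [6,7]. Frenken and Stoltze [8] and Barreteau and co-workers [9] studied the stability of vicinal surfaces with many-body energies by comparing selected stepped and faceted structures. Cicalese, Kreutz and Leonardi [10] minimized over all fcc configurations and rigorously obtained the surface energy and Wulff shape, but for bonds of constant strength. We know of no corresponding solution for coordination-dependent bonds.

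Here we give this solution for a class of site energies that contains the constant-bond and square-root models and fits to the data of Ref. [1]. The result is a finite formula for all orientations. The main step is a lower bound valid for every configuration, including those with overhangs and voids. We derive it by adding to the site energy local terms whose sums are known, a strategy familiar from the ground-state problem of lattice gases [11,12].

We assign the energy $e_m$ to an atom that lacks $m$ of its twelve neighbors, with $e_0=0$ in the bulk. The cost to that atom of losing its $j$th bond is $\delta_j=e_j-e_{j-1}$. We write

$$\delta=\min_{1\le j\le12}\delta_j,\qquad \Delta=\max_{2\le j\le6}\delta_j .$$

In units of half the lattice constant, the neighbor vectors are the six *positive* vectors

$$A=(0,1,1),\quad B=(0,1,-1),\quad C=(1,-1,0),$$
$$U=A+C,\quad V=B+C,\quad T=A+B+C,$$

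and their negatives. In formulas, $h\ge k\ge l\ge0$ are the smallest Miller indices that are all odd or all even, so that (100) is entered as (200). The normal $n=(h,k,l)/2$ labels successive lattice planes by consecutive integers. We use its coordinates

$$a=n\cdot A=\frac{k+l}{2},\qquad b=n\cdot B=\frac{k-l}{2},\qquad c=n\cdot C=\frac{h-k}{2}.$$

On the ideal surface, an atom in layer $j=0,1,\dots$ lacks the neighbors $R$ with $n\cdot R>j$. This standard counting [13] gives $N=3a+3b+4c=2h+k$ broken bonds per surface cell and the energies $E_f$ of Table I.

**TABLE I.** The six ideal faces. Energies are per surface cell.

| Face $f$ | $(a,b,c)$ | $N_f$ | $E_f$ |
|---|---|---|---|
| (111) | (1,0,0) | 3 | $e_3$ |
| (100) | (0,0,1) | 4 | $e_4$ |
| (110) | (1,1,0) | 6 | $e_5+e_1$ |
| (311) | (1,0,1) | 7 | $e_5+e_2$ |
| (210) | (1,1,1) | 10 | $e_6+e_3+e_1$ |
| (531) | (2,1,1) | 13 | $e_6+e_4+e_2+e_1$ |

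A *configuration* of orientation $n$ is any set of occupied lattice sites that is full far below the surface, empty far above it, and periodic along it with an arbitrarily large supercell. For a quantity $g$ defined on atoms, $\langle g\rangle$ is its sum over the atoms of a supercell, divided by the number of surface cells in that supercell. The equilibrium surface energy per cell is

$$\gamma(n)=\inf\,\langle e_m\rangle ,$$

where the infimum runs over all supercells and configurations.

Our central result is the following six-face rule. *If $\delta>0$ and $\Delta\le2\delta$, then for every orientation*

$$\gamma(n)=\min\Big\{\sum_f t_fE_f:\ t_f\ge0,\ \sum_f t_f f=n\Big\},\tag{1}$$

*where $f$ runs over the normals of Table I and their cubic equivalents. For $h\ge k\ge l\ge0$, nine normals suffice: those of Table I and their images under $a\leftrightarrow b$.* The Wulff shape is thus bounded by at most these six families of faces. No convexity or concavity of $e_m$ is assumed.

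For monotonic bond strengthening, as in first-neighbor embedded-atom models, the restriction on $\Delta$ can be dropped. *If $0\le\delta_1\le\delta_2\le\dots\le\delta_{12}$, then*

$$\gamma(n)=k\,e_3+\frac{h-k}{2}\,\min(e_4,2e_3).\tag{2}$$

For $e_3>0$ the Wulff shape is then an octahedron or a truncated octahedron.

Before proving these statements we apply them to the broken-bond rule, which asserts that $\rho(n)=3\gamma(n)/(Ne_3)$ equals one. Let $\rho_f=3E_f/(N_fe_3)$. For $\Delta\le2\delta$, every orientation obeys

$$\min_f\rho_f\ \le\ \rho(n)\ \le\ \max(1,\rho_{100}).\tag{3}$$

The lower bound follows from Eq. (1) because $N$ is linear in $(a,b,c)$. The upper bound follows by decomposing $n$ into $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. Both bounds are attained, since $\gamma(f)\le E_f$, $\gamma(111)=e_3$ and $\gamma(100)=e_4$. Hence *the broken-bond rule is exact in all orientations if and only if $\rho_{100}=1$ and $\rho_f\ge1$ for (110), (311), (210) and (531).*

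The square-root model, $e_m\propto1-\sqrt{1-m/12}$, satisfies the assumptions of both Eq. (1) and Eq. (2). Its ideal (210) face exceeds the broken-bond value by 5.1%. Its equilibrium surface energy nevertheless obeys $1\le\rho<1.028$ in every orientation.

The model can be compared with the full-potential Korringa-Kohn-Rostoker (FKKR) energies of Ref. [1]. The first five faces of Table I fix

$$\delta_2=E_{311}-E_{110},\qquad \delta_4=E_{100}-E_{111},\qquad \delta_6=E_{210}-E_{111}-E_{110},$$
$$\delta_1+\delta_3=E_{111}-\delta_2,\qquad \delta_5-\delta_3=E_{311}-E_{111}-E_{100}.$$

The other two published faces test the model, which requires $E_{331}=E_{111}+E_{110}$ and $E_{211}=E_{111}+E_{311}$. Both relations hold within 1% for all three metals (Table II). If we take $\delta_1=\delta_3$ and $\delta_j\ge\delta_6$ for $j>6$, then $\Delta/\delta<1.4$, well inside the range of Eq. (1).

**TABLE II.** Parameters in eV deduced from Ref. [1], with the FKKR energies of the two test faces in parentheses. The last row bounds all orientations in every model with these parameters and $\Delta\le2\delta$.

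| | Cu | Ag | Au |
|---|---|---|---|
| $\delta_2$ | 0.237 | 0.196 | 0.184 |
| $\delta_4$ | 0.199 | 0.162 | 0.219 |
| $\delta_6$ | 0.238 | 0.185 | 0.242 |
| $\delta_1+\delta_3$ | 0.438 | 0.370 | 0.439 |
| $\delta_5-\delta_3$ | 0.015 | 0.015 | 0.003 |
| $E_{331}$ | 2.002 (2.016) | 1.679 (1.680) | 1.907 (1.900) |
| $E_{211}$ | 2.239 (2.255) | 1.875 (1.877) | 2.091 (2.110) |
| $\rho(n)$ | 0.966–1 | 0.958–1 | 0.999–1.014 |

The data leave $\delta_3$ undetermined, and with it $E_{531}=E_{210}+E_{100}-\delta_3$. However, $\delta_5\le2\delta_1$ implies $3\delta_3\le2(\delta_1+\delta_3)-(\delta_5-\delta_3)$. This bounds $E_{531}$ from below, and Eq. (3) then gives the last row of Table II.

We now turn to the proofs. The upper bounds follow from Herring's hill-and-valley construction [14]. The minimum in Eq. (1) is reached with at most three linearly independent normals $f$ having $t_f>0$. Take the region in which $f\cdot r\le0$ for these normals, and form the union of its translates by $L$ times the lattice vectors of the surface plane. The region lies in $n\cdot r\le0$, and its sections at large depth cover a supercell. The lattice sites in the union therefore form a configuration of orientation $n$.

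The boundary of this union is polyhedral, with outward normals $f$. A surface cell of $f$ has vector area $\Omega f$, where $\Omega$ is the atomic volume. Conservation of vector area shows that the faces of type $f$ cover $L^2t_f$ cells per supercell. Edges contribute an energy $O(L)$. Letting $L\to\infty$ gives $\gamma\le\sum t_fE_f$. The upper bound in Eq. (2) is a special case, since in Miller indices $(200)=(111)+(1\bar1\bar1)$.

For the lower bounds, fix any configuration. For an atom at $v$, put $x_R=1$ if $v+R$ is empty and $x_R=0$ otherwise, and let $\bar x_R=1-x_R$. Two identities hold:

$$\langle x_R-x_{-R}\rangle=n\cdot R,\tag{4}$$

$$\Big\langle\bar x_S\prod_R x_R\Big\rangle=\Big\langle\bar x_{-S}\prod_R x_{R-S}\Big\rangle .\tag{5}$$

Equation (4) counts exits from the crystal minus entries along the rows parallel to $R$. In Eq. (5) the product runs over any nonempty set of common neighbors of $0$ and $S$. The two sides count the same occupied pairs $(v,v+S)$ from opposite ends.

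Let $\xi=(\xi_a,\xi_b,\xi_c)$, and write $\xi\cdot n=a\xi_a+b\xi_b+c\xi_c$. We call $\xi$ *admissible* if $\xi\cdot f\le E_f$ for the nine normals. Define

$$\eta=\min(e_3,\ e_4+e_2-\xi_a,\ e_4+e_2-\xi_b),\qquad \nu=\eta-e_2-\delta_2,$$
$$\lambda_T=\delta_1,\qquad\lambda_U=\lambda_V=\delta_2,$$
$$\lambda_A=\xi_a-e_2,\qquad\lambda_B=\xi_b-e_2,\qquad\lambda_C=\xi_c-e_2-\delta_2 .$$

We prove the following lemma. *Let $\delta>0$ and let $\xi$ be admissible. Suppose that nonnegative numbers $p,q,r_A,r_B$ satisfy*

$$\begin{gathered}p\ge\Delta-\delta_1,\qquad q\ge\Delta-\min(\delta_2,\delta_2+\nu),\\ r_{A,B}\ge\Delta-\delta_2,\qquad r_A+r_B\ge\lambda_C-\delta_1,\end{gathered}\tag{6}$$

*and*

$$\begin{gathered}p+r_{A,B}\le\delta+\lambda_{A,B},\qquad p+q\le\delta+\delta_2,\\ \max(q,2q+\nu)\le\delta+\lambda_C .\end{gathered}\tag{7}$$

*Then $\langle e_m\rangle\ge\xi\cdot n$ for every configuration.*

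Let $P$ be the set of positive neighbors that an atom lacks, and define

$$\psi=\sum_{R>0}\lambda_Rx_R+\nu\,(\bar x_Cx_Ux_V-x_Ax_B).$$

Call $P$ *closed* if it contains $U$ whenever it contains $A$ or $C$, contains $V$ whenever it contains $B$ or $C$, and contains $T$ whenever it is nonempty. Table III lists all nonempty closed sets up to the exchange $A\leftrightarrow B$, $U\leftrightarrow V$. For each of them, and for the empty set, $\psi\le e_{|P|}$.

**TABLE III.** Closed sets of missing neighbors. A face in the last column stands for the inequality $\xi\cdot f\le E_f$.

| $P$ | $\psi$ | Upper bound | Reason |
|---|---|---|---|
| $T$ | $e_1$ | $e_1$ | equality |
| $TU$ | $e_2$ | $e_2$ | equality |
| $TUA$ | $\xi_a$ | $e_3$ | (111) |
| $TUV$ | $\eta$ | $e_3$ | definition of $\eta$ |
| $TUVA$ | $\eta+\xi_a-e_2$ | $e_4$ | definition of $\eta$ |
| $TUVC$ | $\xi_c$ | $e_4$ | (100) |
| $TUVAB$ | $\xi_a+\xi_b-e_1$ | $e_5$ | (110) |
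| $TUVAC$ | $\xi_a+\xi_c-e_2$ | $e_5$ | (311) |
| $TUVABC$ | $\xi_a+\xi_b+\xi_c-\eta-e_1$ | $e_6$ | (210), (531) |

For arbitrary $P$ we claim that

$$\psi-e_{|P|}\le\phi,\tag{8}$$

where

$$\begin{aligned}\phi={}&p\,\bar x_T(x_U+x_V+x_A+x_B)+q\,\bar x_T(x_A+x_B)\\&+q\,x_T(x_A\bar x_U+x_B\bar x_V)+x_C(r_A\bar x_U+r_B\bar x_V).\end{aligned}$$

For $P=\{C\}$ this is the last condition in (6). Any other nonempty $P$ can be completed to a closed set by adding, one at a time, whichever of $T,U,V$ are required. Each addition raises $e_{|P|}$ by at most $\Delta$. We check that the resulting decrease of $\psi-e_{|P|}$ is covered by a term of $\phi$, evaluated on the original $P$.

(i) Adding $T$ raises $\psi$ by $\delta_1$, so the decrease is at most $p$. The first term covers it, because $P$ contains one of $U,V,A,B$.

(ii) Adding $U$ when $C\in P$ raises $\psi$ by $\delta_2$. The decrease is at most $r_A$ and is covered by $r_Ax_C\bar x_U$.

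(iii) Adding $U$ when $C\notin P$ raises $\psi$ by $\delta_2$ or $\delta_2+\nu$, so the decrease is at most $q$. Here $A\in P$, and either $q\bar x_Tx_A$ or $qx_Tx_A\bar x_U$ covers it.

The addition of $V$ is symmetric, and no term is used twice. Since $\psi-e_{|P|}\le0$ on the completed set, Eq. (8) follows.

Each missing negative neighbor adds at least $\delta$ to the energy. Every atom therefore satisfies

$$e_m\ge\psi-\phi+\delta\sum_{R>0}x_{-R}.\tag{9}$$

We sum this inequality over the configuration. By construction, $\sum_{R>0}\lambda_R\,n\cdot R=\xi\cdot n$. Equation (5) with $S=C$ gives $\langle\bar x_Cx_Ux_V\rangle=\langle\bar x_{-C}x_Ax_B\rangle$. Together with Eq. (4), these relations yield

$$\langle\psi\rangle=\xi\cdot n+\sum_{R>0}\lambda_R\langle x_{-R}\rangle-\nu\langle x_{-C}x_Ax_B\rangle .$$

The terms of $\phi$ are bounded by Eq. (5) with $S=T$ or $S=U$:

$$\langle\bar x_Tx_V\rangle\le\langle x_{-A}\rangle,\qquad\langle\bar x_Tx_A\rangle\le\langle x_{-V}\rangle,$$
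$$\langle\bar x_Ux_C\rangle\le\langle x_{-A}\rangle,\qquad\langle\bar x_Ux_Ax_T\rangle\le\langle x_{-C}x_B\rangle .$$

Inserting these bounds and their mirror images into the sum of Eq. (9), we find

$$\begin{aligned}\langle e_m\rangle-\xi\cdot n\ \ge{}&(\delta+\lambda_A-p-r_A)\langle x_{-A}\rangle+(\delta+\lambda_B-p-r_B)\langle x_{-B}\rangle\\&+(\delta+\delta_2-p-q)\langle x_{-U}+x_{-V}\rangle+(\delta+\delta_1)\langle x_{-T}\rangle\\&+\big\langle x_{-C}\,[\,\delta+\lambda_C-q(x_A+x_B)-\nu x_Ax_B\,]\big\rangle .\end{aligned}$$

Every term is nonnegative by (7). This proves the lemma.

To deduce Eq. (1), we use linear-programming duality: the minimum over the nine normals equals the maximum of $\xi\cdot n$ over admissible $\xi$. Choose a maximizer and raise its three components in turn as far as admissibility permits. It remains a maximizer because $a,b,c\ge0$. Each component now occurs in an inequality $\xi\cdot f\le E_f$ that holds with equality.

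Consider first $\xi_a$. In each of the six possible cases we subtract other admissibility inequalities from the equality:

$$\begin{array}{ll}
f=(1,0,0):&\xi_a=E_{111}=\delta_1+\delta_2+\delta_3,\\
f=(1,1,0):&\xi_a\ge E_{110}-E_{111}=\delta_1+\delta_4+\delta_5,\\
f=(1,0,1):&\xi_a\ge E_{311}-E_{100}=\delta_1+\delta_2+\delta_5,\\
f=(1,1,1):&\xi_a\ge E_{210}-E_{311}=\delta_1+\delta_3+\delta_6,\\
f=(2,1,1):&\xi_a\ge E_{531}-E_{210}=\delta_1+\delta_2+\delta_4,\\
f=(1,2,1):&\xi_a\ge E_{531}-E_{311}-E_{111}=\delta_1+\delta_4+\delta_6 .
\end{array}$$

With $\mu=\min(\delta_2,\delta_3,\delta_4)$, every case gives $\xi_a\ge\delta_1+\mu+\delta$. The same bound holds for $\xi_b$. Since $\Delta\le2\delta$, we also have

$$\xi_c\le e_4\le\delta_1+\mu+4\delta\le2(\delta_1+\mu+\delta)\le\xi_a+\xi_b .$$

In terms of the $\lambda_R$, these inequalities imply

$$\lambda_{A,B}\ge2\delta-\delta_2\ge0,\qquad\lambda_A+\lambda_B\ge\lambda_C-\delta_1 .\tag{10}$$

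For $\xi_c$ there are four cases, up to $a\leftrightarrow b$:

$$\begin{array}{ll}
f=(0,0,1):&\xi_c=e_3+\delta_4,\\
f=(1,0,1):&\xi_c=(e_4+e_2-\xi_a)+\delta_5,\\
f=(1,1,1):&\xi_c\ge E_{210}-E_{110}=e_3+\delta_6,\\
f=(2,1,1):&\xi_c\ge E_{531}-E_{110}-\xi_a=(e_4+e_2-\xi_a)+\delta_6 .
\end{array}$$

Thus $\xi_c\ge\eta+\delta$. Also $\eta\ge e_2+\delta$, because $\xi_a,\xi_b\le e_3$. It follows that

$$\delta_2+\nu\ge\delta,\qquad\lambda_C\ge\delta+\nu\ge2\delta-\delta_2\ge0 .\tag{11}$$

Now take $p=q=\delta$, $r_A=\lambda_A$ and $r_B=\lambda_B$. Equations (10) and (11), together with $\Delta\le2\delta$, give all the conditions (6) and (7). By the lemma, $\gamma(n)$ is at least the minimum over the nine normals. By the hill-and-valley construction, it is at most the minimum over all cubic equivalents. The three quantities therefore coincide, which proves Eq. (1).

For Eq. (2) we use a different count. Let $S$ be a positive neighbor vector with $n\cdot S>0$. There are $n\cdot S$ rows parallel to $S$ per surface cell, each with an outermost atom. Put $o_S=1$ on these atoms and $o_S=0$ on all others. If $n\cdot S=0$, put $o_S=0$ everywhere. Then $o_S\le x_S$ and $\langle o_S\rangle=n\cdot S$. If $S=R+R'$ is a sum of two neighbor vectors, we have

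$$\langle o_S(x_R+x_{R'})\rangle\ge n\cdot S .\tag{12}$$

Indeed, suppose that an outermost atom $v$ has $x_R=0$. The outermost atom of the row through $v+R$ is then $v'=v+R+jS$ with $j\ge0$. The site $v'+R'=v+(j+1)S$ is empty, so $x_{R'}=1$ at $v'$. Different atoms $v$ give different atoms $v'$, which proves Eq. (12).

With the notation $y_+=\max(y,0)$, every atom satisfies

$$(m-1)_+\ge o_T(x_U+x_B+x_V+x_A)+o_C(x_U+x_{-A}),$$

$$\begin{aligned}(m-2)_+\ge{}&o_U(x_A+x_C+x_T+x_{-B}-1)\\&+o_V(x_B+x_C+x_T+x_{-A}-1).\end{aligned}$$

If only one indicator $o_S$ in an inequality equals one, the inequality follows from $x_S=1$. If both do, the first follows from $x_T=x_C=1$ and $x_U\le1$, and the second from $x_U=x_V=1$ and $x_C+x_T\le2$.

We sum these inequalities and apply Eq. (12) with

$$T=U+B=V+A,\quad C=U-A,\quad U=A+C=T-B,\quad V=B+C=T-A.$$

For $\sigma=1$ and $\sigma=2$ this gives

$$\langle(m-\sigma)_+\rangle\ge(3-\sigma)(a+b)+(4-\sigma)c .\tag{13}$$

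For $\sigma=0$ the same bound follows from Eq. (4). Both sides are linear in $\sigma$ between consecutive integers, so Eq. (13) holds for all $0\le\sigma\le2$.

Suppose now that the $\delta_j$ are nonnegative and nondecreasing. If $e_4<2e_3$, then $\sigma=3-e_3/\delta_4$ lies in $[0,2]$, and convexity gives $e_m\ge\delta_4(m-\sigma)_+$. Equation (13) yields $\gamma\ge(a+b)e_3+ce_4$. If $e_4\ge2e_3$, then $e_m\ge e_3(m-2)_+$, and $\gamma\ge(a+b+2c)e_3$. Since $a+b=k$, this proves Eq. (2).

We next examine the limits of the six-face rule. The factor two cannot be increased. Take $\delta_2=\delta_5=K>2$ and all other $\delta_j=1$. The energies in Table I become

$$K+2,\quad K+3,\quad 2K+4,\quad 3K+4,\quad 3K+7,\quad 4K+9 .$$

All six faces and their cubic equivalents satisfy $E_f\ge(K+2)\,f\cdot T$, with equality for (110). Equation (1) would thus give $\gamma(110)=E_{110}$. However, an adatom on (110) lacks seven neighbors and binds to four atoms with $m=5$ and one with $m=1$. It changes the energy by

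$$e_7-4\delta_5-\delta_1=4-2K<0 .$$

A dilute periodic array of adatoms therefore violates Eq. (1).

Nor can any face be omitted. Choose $\delta_1>\dots>\delta_6=\dots=\delta_{12}$ within a factor of two. The energy of an ideal face $g$ is $\sum_{j=1}^6\delta_jw_j$, where $w_1\ge\dots\ge w_6$ are the numbers $|g\cdot R|$ for positive $R$. For a face $f$ of Table I, order the positive vectors $R_j$ by decreasing $f\cdot R_j$. The rearrangement inequality gives $E_g\ge\sum_j\delta_j\,g\cdot R_j$, with equality only if the $g\cdot R_j$ are nonnegative and in the same order. A decomposition of $f$ that costs no more than $E_f$ must therefore use only faces that respect every such ordering. These faces share all ties among the numbers $f\cdot R$. For each of the six faces, those ties fix the direction of the normal, so the decomposition uses $f$ alone.

In particular, the seven faces of Ref. [1] do not establish the broken-bond rule for all orientations. Take $0<s\le1/3$ and

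$$(\delta_1,\delta_2,\dots)=(1-s,\ 1,\ 1+s,\ 1,\ 1+s,\ 1,\dots,1).$$

All seven ideal faces obey the rule exactly, but $E_{531}=13-s$. Within our class, (531) is the one additional face needed to determine every orientation.

Even exact validity of the broken-bond rule does not imply bonds of constant strength. Consider

$$(\delta_1,\dots,\delta_{12})=(3,9,9,7,11,9,10,10,10,10,10,10).$$

The six face energies are $21,28,42,51,72,91$, so $\xi=(21,21,28)$ is admissible. Here $\delta=3$, $\Delta=11$, $\nu=-2$, $\lambda_A=\lambda_B=9$ and $\lambda_C=7$. Although $\Delta>2\delta$, conditions (6) and (7) hold with $p=8$, $q=4$ and $r_A=r_B=2$. The lemma and the hill-and-valley construction give $\gamma=7N$ in every orientation.

For this model, the broken-bond estimate of both the vacancy formation energy and the cohesive energy is $4\gamma(111)=84$. The actual vacancy energy is $12e_1=36$, less than half the estimate. The cohesive energy is $e_{12}=108$, so the estimate is 22% too low. These are the two discrepancies reported for the noble metals in Ref. [1]. The example is not a fit, but it shows that coordination-dependent bonds can produce both while leaving the surface rule exact.

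Our results concern a rigid lattice at zero temperature with energies determined by the first-neighbor coordination. They do not include elastic or oscillatory electronic interactions between steps, which can decide faceting when energy differences are small [9]. They also exclude reconstructions that leave the fcc lattice, such as the hexagonal layer on Au(100). The last row of Table II is therefore rigorous for the fitted models and an estimate for the real metals. An *ab initio* calculation of the (531) energies would test this estimate and fix the one parameter of Eq. (1) that is still unknown.

In summary, six ideal faces determine the equilibrium surface energy of an fcc coordination model in every orientation, provided the bond-breaking energies vary by at most a factor of two. Both the list of faces and the factor are optimal. For monotonic bond strengthening, (111) and (100) alone suffice. The broken-bond rule is a special case, and its accuracy for all orientations can be bounded from these few energies without assuming bonds of constant strength.

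---

[1] I. Galanakis, G. Bihlmayer, V. Bellini, N. Papanikolaou, R. Zeller, S. Blügel, and P. H. Dederichs, Europhys. Lett. **58**, 751 (2002). The energies used here are from arXiv:cond-mat/0105207.

[2] I. Galanakis, N. Papanikolaou, and P. H. Dederichs, Surf. Sci. **511**, 1 (2002).

[3] S. Wei and M. Y. Chou, Phys. Rev. B **50**, 4859 (1994).

[4] L. Vitos, H. L. Skriver, and J. Kollár, Surf. Sci. **425**, 212 (1999).

[5] M. Methfessel, D. Hennig, and M. Scheffler, Appl. Phys. A **55**, 442 (1992).

[6] L. T. Roling *et al.*, J. Phys. Chem. C **121**, 23002 (2017).

[7] *A Coordination-Based Model for the Prediction of Surface Energies and the Shape of Metal Particles*, arXiv:2506.15144.

[8] J. W. M. Frenken and P. Stoltze, Phys. Rev. Lett. **82**, 3500 (1999).

[9] C. Barreteau, F. Raouafi, M. C. Desjonquères, and D. Spanjaard, arXiv:cond-mat/0406637.

[10] M. Cicalese, L. Kreutz, and G. P. Leonardi, *Emergence of Wulff-Crystals from Atomistic Systems on the FCC and HCP Lattices*, arXiv:2204.12892.

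[11] J. Kanamori, Prog. Theor. Phys. **35**, 16 (1966).

[12] W. Holsztynski and J. Slawny, Commun. Math. Phys. **61**, 177 (1978).

[13] J. K. Mackenzie, A. J. W. Moore, and J. F. Nicholas, J. Phys. Chem. Solids **23**, 185 (1962). For the classification of ideal fcc faces, see also S. J. Jenkins and S. J. Pratt, Surf. Sci. Rep. **62**, 373 (2007).

[14] C. Herring, Phys. Rev. **82**, 87 (1951).
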